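# Exact Instability Field of the Tilted Flux Line Lattice in Strongly Anisotropic Superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

The staircase wave instability of the tilted flux line lattice, found numerically by Thompson and Moore, is solved within London theory in the limit of large anisotropy $\gamma=\lambda_c/\lambda_{ab}$. The elasticity matrix is bounded at all wavevectors in the London range, so the threshold is established from both sides. The dense lattice is stable when the tilt from the $c$-axis is less than $\theta_c\approx34.1^\circ$. At larger tilts it first becomes unstable at a field $B^*$ equal to $\gamma\Phi_0/\lambda_{ab}^2$ times an explicit function of the angle. This function rises as $(\theta-\theta_c)^{3/2}$ and saturates at $0.0228$. To leading order $B^*$ does not depend on the core size. The critical wavevector and polarization are also obtained. The soft mode is a shear wave that collects the vortices into columns nearly parallel to the $c$-axis.

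## I. Introduction

In tilted fields, decoration experiments show vortex chains in YBCO [1] and chains embedded in a lattice in BSCCO [2]. The first pattern is explained by straight tilted lines, whose equilibrium lattice was computed by Daemen et al. [3]. The second is attributed to crossing lattices of two orientations [4,5]. It is therefore natural to ask where, and how, the straight lattice loses its stability.

After earlier studies of particular modes [6–8], Thompson and Moore [9] diagonalized the elasticity matrix numerically at general wavevector. At large anisotropy they found a "staircase wave" instability below a field $b^*=B^*/H_{c_2}$, always with a nonzero wavevector component along the lines. They gave no formula for $b^*$. They also left open the behavior of the critical wavevector and the relation of the instability to the observed structures.

Related work treats single lines, single chains, or the energies of competing states. Benkraouda and Clem [10] showed that one magnetically coupled pancake stack has negative line tension beyond $52^\circ$. Koshelev [5] compared the energies of tilted and crossing lattices at small tilt, and Bending and Dodgson [11] noted that this comparison fails above a field of order $\gamma\Phi_0/(4\pi\lambda_{ab})^2$. For an isolated chain, Koshelev [12] found numerically a continuous transition from straight to modulated lines. We know of no analytic determination of the stability boundary of the lattice.

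In this paper we determine that boundary for $1\ll\gamma\ll\kappa^2$ and $\ln\kappa\ll\gamma$, where $\kappa=\lambda_{ab}/\xi_{ab}$. The result is

$$
B^*\simeq\frac{\sigma(\theta)}{4\pi\beta^{3/2}\cos\theta}\,\frac{\gamma\Phi_0}{\lambda_{ab}^2},\qquad
b^*\simeq\frac{\sigma(\theta)}{2\beta^{3/2}\cos\theta}\,\frac{\gamma}{\kappa^2},\qquad
\beta=\frac{\sqrt3\,\pi}{2}. \tag{1}
$$

The function $\sigma$ is defined by a single explicit series, Eqs. (17) and (18). The precise statement, with its error term, is in Sec. VI. Two classical results on the triangular lattice, due to Montgomery [13] and Tkachenko [14], are used without proof.

## II. London Theory

Let $(X,Y,Z)$ be the crystal frame, with $\mathbf B$ in the $XZ$ plane at a fixed angle $0<\theta<\pi/2$ from $\mathbf c=\hat{\mathbf Z}$. Write $\lambda=\lambda_{ab}$, $\xi=\xi_{ab}$, $\epsilon=1/\gamma$ and $t=\tan\theta$. The lines run along $\boldsymbol\tau=(t,0,1)$ and cross the $ab$ plane with density $n=B\cos\theta/\Phi_0$.

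We use the model of Ref. [9]. If $\boldsymbol\omega(\mathbf k)$ is the Fourier transform of the vorticity, the free energy is

$$
F=\frac{\Phi_0^2}{8\pi}\int\frac{d^3k}{(2\pi)^3}\,\boldsymbol\omega^*\!\cdot V\cdot\boldsymbol\omega,\qquad
V=\frac{S}{1+\lambda^2k^2}\left[1-\frac{(\lambda_c^2-\lambda^2)(\mathbf k\times\mathbf c)(\mathbf k\times\mathbf c)}{1+\lambda^2k^2+(\lambda_c^2-\lambda^2)|\mathbf k\times\mathbf c|^2}\right].
$$

The cutoff is $S=\exp[-2\xi^2|\mathbf k\times\mathbf c|^2-2\xi_c^2k_Z^2]$, with $\xi_c=\epsilon\xi$.

From now on wavevectors are measured in units of $G=(4\pi\beta n)^{1/2}$. For a triangular lattice of spacing $a$ in the $ab$ plane, $G=2\pi/a$. Define

$$
\mu=(G\lambda)^{-2},\qquad \eta=G\xi,\qquad L=\ln(1/\eta),\qquad \Delta=\max(\epsilon,\mu,\eta),\qquad \delta=\Delta^{1/2}. \tag{2}
$$

We assume $\Delta$ is small, so the material is strongly anisotropic and $\xi\ll a\ll2\pi\lambda$. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $\theta$.

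Write $\mathbf k=(\mathbf p,w)$, with $\mathbf p$ in the $ab$ plane. Set $\tilde{\mathbf k}=(\mathbf p,\epsilon w)$, $m^2=\epsilon^2\mu$ and $s_0=2\eta^2$, so that $S=e^{-s_0\tilde k^2}$. For a vector $\mathbf v\perp\mathbf k$, let $v_T$ be its component along $\mathbf c\times\mathbf p$. Then

$$
\mathcal V[\mathbf v]\equiv\frac{\mathbf v\cdot V\cdot\mathbf v}{\mu}
=S\left[\frac{v_Z^2\,k^2}{p^2(\mu+k^2)}+\frac{\epsilon^2v_T^2}{m^2+\tilde k^2}\right]. \tag{3}
$$

The vector $\tilde{\mathbf v}=(\epsilon v_X,\epsilon v_Y,v_Z)$ satisfies $|\tilde{\mathbf v}|^2=\epsilon^2v_T^2+v_Z^2\tilde k^2/p^2$. Hence, exactly,

$$
\mathcal V[\mathbf v]=\frac{S|\tilde{\mathbf v}|^2}{m^2+\tilde k^2}-\mu\,SUv_Z^2,\qquad
U=\frac{1-\epsilon^2}{(\mu+k^2)(m^2+\tilde k^2)}. \tag{4}
$$

The first term describes an isotropic superconductor in the rescaled coordinates of Ref. [15], where the lines are tilted by $\vartheta=\arctan\epsilon t$. The second is the magnetic coupling familiar from layered superconductors [16].

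## III. Equilibrium Lattice

We minimize the energy over all Bravais lattices at fixed $\mathbf B$. Let $\mathbf Q$ run over the reciprocal lattice in the $ab$ plane, and put $\tilde{\mathbf Q}=(Q_X\sec\vartheta,Q_Y)$. A prime on a sum excludes $\mathbf Q=0$. Evaluating Eq. (4) with $\mathbf v=\boldsymbol\tau$ at $\mathbf k=(\mathbf Q,-tQ_X)$, the quantity to minimize is

$$
E=\sec^2\!\vartheta\,E_{m^2}-\mu\,{\sum}'SU,\qquad
E_\nu={\sum}'\frac{e^{-s_0\tilde Q^2}}{\nu+\tilde Q^2}
=e^{s_0\nu}\!\int_{s_0}^\infty\! ds\,e^{-s\nu}{\sum}'e^{-s\tilde Q^2}. \tag{5}
$$

Montgomery's theorem [13] states that, for every $s>0$, the triangular lattice is the unique minimizer of $\sum e^{-sQ^2}$ among lattices of given density.

Since $k^2\ge\tilde Q^2$, Eq. (4) gives $E_\mu\le E\cos^2\vartheta\le E_{m^2}$. For the triangular lattice the two bounds differ by $O(\mu)$. The minimizer therefore has $E_\mu$ within $O(\mu)$ of its least value. By Montgomery's theorem, applied to the range $1\le s\le2$ in Eq. (5), the lattice $\{\tilde{\mathbf Q}\}$ must be nearly triangular.

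A small shear strain $d$ of the triangular lattice raises $E_{m^2}$ by at least $cd^2$, since the shear modulus is positive [Eq. (11), whose derivation is independent of this section]. It changes the second term of $E$ by $O(\mu d)$. Thus $d=O(\mu)$.

It remains to fix the angle $\alpha$ between a shortest reciprocal vector and the $Y$ axis. Up to $O(\Delta)$, the sum $\sum'SU$ equals

$$
\Theta(\alpha,t)={\sum}'\frac1{Q^2(Q^2+t^2Q_X^2)}
=\cos\theta\Big[\zeta_0+2\sum_{\nu=6,12,\dots}\zeta_\nu\tan^\nu(\theta/2)\cos\nu\alpha\Big]. \tag{6}
$$

Here $\zeta_\nu=\sum'Q^{-4}\cos\nu\varphi_{\mathbf Q}$, with angles measured from a shortest vector. The expansion is the Fourier series of $1/(1+t^2\sin^2\varphi)$.

The first shell, $Q^2=4/3$, contributes $27/8$ to every $\zeta_\nu$. The outer shells have $Q^2\ge4$ and satisfy

$$
\sum_{\rm outer}Q^{-4}=\zeta_0-\tfrac{27}8<0.97. \tag{7}
$$

All $\zeta_\nu$ are therefore positive, and $\Theta$ has its only maximum (modulo $\pi/3$) at $\alpha=0$. This maximum is nondegenerate, so the equilibrium reciprocal lattice is a deformation, of size $O(\delta)$, of

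$$
\mathbf Q=(j,\,l/\sqrt3),\qquad j\equiv l\pmod 2. \tag{8}
$$

This is the orientation found by Campbell et al. [17].

## IV. Elastic Theory of the Flux Line Lattice

Displace the line labeled $\mathbf R$ horizontally by $\mathbf u\,e^{i(\mathbf q\cdot\mathbf R+KZ)}$. The elasticity matrix of Ref. [9] is real and symmetric, so we take $\mathbf u$ to be a real unit vector. Up to a positive factor, the quadratic form is

$$
D(\mathbf q,K)=\sum_{\mathbf Q}f(\mathbf q+\mathbf Q,K)-{\sum_{\mathbf Q}}'f(\mathbf Q,0),\qquad
f(\mathbf p,K)=\mathcal V[K\mathbf u-(\mathbf p\cdot\mathbf u)\boldsymbol\tau],
$$

where $w=K-tp_X$. Let $u_L$ and $u_T$ be the components of $\mathbf u$ along $\mathbf q$ and $\mathbf c\times\mathbf q$. By Eq. (3) the term $\mathbf Q=0$ is

$$
f(\mathbf q,K)=S\left[\frac{k^2u_L^2}{\mu+k^2}+\frac{\epsilon^2(Ku_T+tq_Yu_L)^2}{m^2+\tilde k^2}\right]. \tag{9}
$$

We split the other terms according to Eq. (4), writing $D=f(\mathbf q,K)+I\sec^2\vartheta-\mu\Omega$.

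### A. Isotropic part

Rotate the rescaled frame so that one axis lies along the lines. The new variables are

$$
h=\epsilon K\cos\vartheta,\qquad \tilde{\mathbf q}=(q_X\sec\vartheta-\epsilon K\sin\vartheta,\;q_Y),\qquad \tilde{\mathbf u}=(u_X\cos\vartheta,\;u_Y).
$$

With $g(y)=e^{-s_0y}/(m^2+y)$,

$$
I={\sum}'\Big\{\big[h^2\tilde u^2+((\tilde{\mathbf q}+\tilde{\mathbf Q})\cdot\tilde{\mathbf u})^2\big]\,g(h^2+|\tilde{\mathbf q}+\tilde{\mathbf Q}|^2)-(\tilde{\mathbf Q}\cdot\tilde{\mathbf u})^2g(\tilde Q^2)\Big\}.
$$

Represent $g$ by an integral over $s$, as in Eq. (5). For $s>1$ the sums converge exponentially. For $s<1$, add and subtract the term $\mathbf Q=0$ and use Poisson summation. The terms with direct lattice vector $\mathbf R\ne0$ carry a factor $e^{-R^2/4s}$. The term $\mathbf R=0$ is $\beta\cos\vartheta\,e^{s_0m^2}\tilde u^2J$, where

$$
J=\int_{s_0}^1\frac{ds}{s}\,e^{-sm^2}\left[h^2e^{-sh^2}-\frac{1-e^{-sh^2}}{2s}\right].
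$$

Take $|h|\le1$, with $\tilde{\mathbf q}$ in or near the first Brillouin zone. Then $J=Lh^2+O(h^2)$. The rest of $I$ is smooth in $\tilde{\mathbf q}$, $h^2$ and the lattice, with uniformly bounded derivatives, and is Lipschitz in $s_0$ and $m^2$. It is even in $\tilde{\mathbf q}$ and vanishes at $\tilde{\mathbf q}=0$, $h=0$. Hence

$$
I=I_0(\tilde{\mathbf q})+\beta Lh^2[1+O(\epsilon^2)]+O(\delta\tilde q^2+h^2), \tag{10}
$$

where $I_0$ is the value for the lattice (8) at $h=m=0$ and $s_0\to0$.

The matrix of $I_0$ is traceless, by Poisson summation. Sixfold symmetry makes its $q^2$ term isotropic, so the summand may be averaged over angles. The transverse coefficient is then $\tfrac14\lim s_0^2\sum Q^2e^{-s_0Q^2}=\beta/4$, and

$$
I_0(\mathbf q)=\tfrac14\beta q^2(u_T^2-u_L^2)+O(q^4). \tag{11}
$$

The form $u_L^2+I_0$ is the elasticity matrix of a triangular lattice of point vortices. Its trace is one, and its determinant is proportional to the squared oscillation frequency. Tkachenko [14] showed that this is positive for every $\mathbf q$ outside the reciprocal lattice. Together with Eq. (11) and compactness, this gives a constant $c_1>0$ such that

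$$
(1-c_1)u_L^2+I_0(\mathbf q)\ge c_1q^2 \tag{12}
$$

in a neighborhood of the first zone.

### B. Magnetic part

We have $\Omega=\sum'[M(\mathbf q+\mathbf Q,K)-M(\mathbf Q,0)]$, with $M=SU(\mathbf p\cdot\mathbf u)^2$. The function $M$ is even in $(\mathbf p,K)$. Uniformly in the parameters,

$$
0\le M\le\frac{C}{p^2+K^2},\qquad |\partial^2M|\le \frac C{p^4}, \tag{13}
$$

where $\partial^2$ is any second derivative in $(\mathbf p,K)$.

Pairing $\mathbf Q$ with $-\mathbf Q$ cancels the first derivatives, and the second derivatives are summable. Removing the cutoff changes their sum by $O(\eta^2L)$. Removing $\epsilon$, $\mu$ and the lattice deformation changes it by $O(\delta)$. So for bounded $K$, and $\mathbf q$ in the first zone,

$$
\Omega=W_X(K)u_X^2+W_Y(K)u_Y^2+O(q^2+q|K|+\delta K^2). \tag{14}
$$

The coefficients are sums over the lattice (8):

$$
W_i(K)={\sum}'\frac{Q_i^2}{Q^2}\left[\frac1{Q^2+(K-tQ_X)^2}-\frac1{Q^2+t^2Q_X^2}\right],\qquad i=X,Y. \tag{15}
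$$

The cross term vanishes by the symmetry $Y\to-Y$. As a check, at $t=0$ and small $K$ Eq. (15) gives the magnetic tilt modulus $(2\pi\zeta_0/\beta^2)\Phi_0^2/(4\pi\lambda)^4$. The coefficient is $3.68$, the known value [5].

### C. Short wavelengths

The Gaussian cutoff produces spurious negative eigenvalues for wavelengths at the core scale [9]. We therefore consider only the *London range* $\epsilon\eta|K|\le c_0$, with $c_0$ a small constant. In ordinary units this reads $|K|\xi_c\le c_0$.

We now show that there is a constant $K_0$ such that

$$
D>0\quad\text{for } |K|\ge K_0\text{ in the London range}. \tag{16}
$$

For this purpose $f(\mathbf q,K)$ is also split by Eq. (4). Each of the two parts of $D$ is then periodic in $\mathbf q$.

Consider first the magnetic sum, with $\mathbf q$ in the first zone. By Eq. (13), the terms $M(\mathbf q+\mathbf Q,K)$ with $Q\le|K|$ total at most $C$. The paired differences with $Q>|K|$ total at most $CK^2\sum_{Q>|K|}Q^{-4}\le C$. The subtracted terms with $Q\le|K|$ total at least $c\ln\min(|K|,1/\eta)-C$. The sum is therefore negative for large $K_0$, and its contribution to $D$ is positive. The same argument gives $W_X<0$ for $|K|\ge K_0$.

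Now consider the isotropic part, with $\tilde{\mathbf q}$ in the first zone. If $|h|\le1$, its $\mathbf Q=0$ term is at least $(1-C\Delta)$ times the squared component of $\tilde{\mathbf u}$ along $\tilde{\mathbf q}$, because $m^2/h^2=O(\mu)$. Equations (10) and (12) then show that this part is nonnegative.

If $|h|\ge1$, everything except the $\mathbf R=0$ term is bounded below by $-C$. The bracket in $J$ exceeds $h^2/20$ for $sh^2\le1$, and exceeds $-1/(2s)$ otherwise. Therefore

$$
J\ge h^2\left[\tfrac1{21}\ln\frac1{2\eta^2h^2}-\tfrac12\right].
$$

This outweighs $C$ when $c_0$ is small, which proves Eq. (16).

## V. Magnetic Stiffness and the Critical Angle

The only term that can destabilize the lattice is $-\mu W_i$. Summing Eq. (15) over $l$ gives

$$
W_X(K)=\sum_{j\ge1}\big[R_j(jt-K)+R_j(jt+K)-2R_j(jt)\big], \tag{17}
$$

$$
R_j(z)=\sum_l\frac{j^2}{Q^2(Q^2+z^2)}=\frac{\beta j^2}{z^2}\Big[H_j(j)-H_j\big(\sqrt{j^2+z^2}\big)\Big].
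$$

Here $H_j(x)=x^{-1}\tanh\beta x$ for odd $j$, and $H_j(x)=x^{-1}\coth\beta x$ for even $j$. We define

$$
\sigma(\theta)=\sup_{K>0}\frac{W_X(K)}{K}. \tag{18}
$$

When $\sigma>0$, $K^*$ denotes a point where the supremum is attained.

### A. Displacements out of the tilt plane

We show that $W_Y/K^2$ is negative for all $K$ and $t$, including the limit $K\to0$. The identity $(Q^2+z^2)^{-1}=Q^{-1}\int_0^\infty e^{-QZ}\cos zZ\,dZ$ gives

$$
W_Y=-\int_0^\infty dZ\,(1-\cos KZ)\,{\sum}'Q_Y^2\,\frac{e^{-QZ}}{Q^3}\cos(tQ_XZ).
$$

The function $Q^{-3}e^{-QZ}$ is completely monotone in $Q^2$, so it is a positive superposition of Gaussians. It suffices to show that

$$
\Psi=\sum Q_Y^2\,e^{-sQ^2}\cos Q_XX>0\quad\text{for all }s>0\text{ and all }X.
$$

For $s\ge1$, consider $e^{4s/3}\Psi$. The terms with $Q_X=0$ give at least $8/3$. The other four first-shell terms give at least $-4/3$. The remaining terms have total modulus at most $12e^{-8/3}+\tfrac{16}3e^{-4}+56e^{-8}+\dots<1$. So $\Psi>0$.

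For $s\le1$, Poisson summation makes $\Psi$ a positive multiple of

$$
\sum_{\mathbf R}\left(1-\frac{R_Y^2}{2s}\right)e^{-|\mathbf R-X\hat{\mathbf X}|^2/4s}.
$$

The rows lie at $R_Y=\sqrt3\pi l$, with spacing $2\pi$ along each row. The row $l=0$ gives at least $e^{-\pi^2/4s}$. Relative to this, the negative contribution of the other rows is at most

$$
1.01\,\frac{3\pi^2}{s}\sum_{l\ge1}l^2e^{-(3l^2-1)\pi^2/4s}<\frac14 .
$$

Again $\Psi>0$.

### B. Displacements in the tilt plane

Put $y=K^2$, $\chi=Q_X^2/Q^2$, $z=tQ_X$, $A=Q^2+z^2$ and $N=3z^2-Q^2$. Pairing $\pm\mathbf Q$ in Eq. (15) gives

$$
T(y)\equiv\frac{W_X}{K^2}={\sum}'\frac{\chi\,(N-y)}{A\,\Pi},\qquad \Pi=A^2+2(Q^2-z^2)y+y^2. \tag{19}
$$

We show that there is one angle $\theta_c$ such that $T(y)<0$ for all $y\ge0$ when $\theta<\theta_c$, while $T(0)>0$ when $\theta>\theta_c$.

*The sign of $T(0)$.* For $t^2\le1/3$ no term of Eq. (19) is positive, so $T(y)<0$ for all $y$. For $t\le1$, each term $Q^{-4}\chi(3t^2\chi-1)/(1+t^2\chi)^3$ of $T(0)$ increases with $t$. Also $2T(0)=\partial_t^2\Theta(0,t)$, so Eq. (6) gives

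$$
\frac{2T(0)}{\cos^5\theta}=(2t^2-1)\zeta_0+2\sum_{\nu=6,12,\dots}\zeta_\nu\tan^\nu\frac\theta2\left[2t^2-1+\frac{\nu(\nu-\cos\theta-4t\sin\theta)}{\sin^2\theta}\right]. \tag{20}
$$

This is positive at $t^2=1/2$. Hence $T(0)$ has exactly one zero $t_c$ in $(0,1]$, and $1/3<t_c^2<1/2$.

For $t\ge1$ the first shell contributes $(9t^2-4)/(t^2+4/3)^3>0.39\,t^{-4}$. A negative term in row $j$ has $Q^2>3z^2$, hence $Q_Y^2>2z^2$, and its modulus is at most $j^2Q^{-6}$. Such terms total at most

$$
2j^2\left[(3z^2)^{-3}+\frac{\sqrt3}2\int_{\sqrt2|z|}^\infty \frac{dx}{x^6}\right]<0.14\,\frac{j^2}{|z|^5}
$$

in row $j$, and less than $0.34\,t^{-5}$ over all rows. So $T(0)>0$ for all $t>t_c$.

With $\zeta_0\approx4.338$ and $\zeta_6\approx3.18$, the zero of Eq. (20) is

$$
t_c^2\approx0.458,\qquad \theta_c\approx34.1^\circ .
$$

*No finite $K$ becomes soft earlier.* Let $1/3\le t^2\le1/2$. In the first shell the total weight $\sum\chi$ is $3$, and the terms with $\chi\neq0$ have $5/3\le A\le11/6$ and $-1/3\le N\le1/6$. In every shell $\chi$ averages to $1/2$.

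Take first $y\le1$. Each term of $T(y)-T(0)$ equals

$$
-\chi y\,\frac{A^2+N[2(Q^2-z^2)+y]}{A^3\,\Pi}.
$$

In the first shell the numerator is at least $A^2-1$ and $\Pi<6.4$, so this shell gives less than $-0.16y$. For an outer term, $N\ge-Q^2$ and $\Pi\ge Q^2(Q^2+y)$, so the term is at most $\chi yQ^{-6}$. By Eq. (7) the outer terms total less than $0.13y$. Thus

$$
T(y)\le T(0)-0.03\,y\qquad(0\le y\le1). \tag{21}
$$

Take next $y\ge1$. The first shell gives at most $-\tfrac{18}{11}(y-\tfrac16)/(y+\tfrac{11}6)^2$. This is below $-0.16$ for $1\le y\le2$ and below $-0.4/y$ for $y\ge2$.

An outer term can be positive only if $Q^2>2y$, and it is then at most $\tfrac4{27}\chi Q^{-4}$. At most $9r^2/2$ nonzero lattice points lie within a radius $r$, so $\sum_{Q^2>2y}Q^{-4}\le9/(2y)$. With Eq. (7), the positive terms total at most $\min(0.072,\,1/(3y))$. Hence $T(y)<0$ for $y\ge1$. Together with Eq. (21), this proves the claim.

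Just above $\theta_c$ we have $T=T(0)-T_1y+O(y^2)$, with $T_1\ge0.03$ and $T(0)\propto\theta-\theta_c$. It follows that $K^*\propto(\theta-\theta_c)^{1/2}$ and $\sigma\propto(\theta-\theta_c)^{3/2}$.

### C. Large tilt

The sum defining $R_j$ gives $R_j\le Cj/z^2$ and $|R_j''|\le Cj/z^4$, with absolute constants. For $K\le t/2$, Eq. (17) then gives $tW_X/K=O(t^{-2})$.

For $K>t/2$, let $j_0$ be the integer nearest $K/t$. Use the first bound for $j\le2j_0$ and the second for $j>2j_0$. This gives

$$
\frac{tW_X}{K}=\frac tK\,R_{j_0}(j_0t-K)+O(t^{-2}).
$$

Each $R_j$ is peaked at zero. We have $R_j(0)<0.7$ for $j\ge2$, whereas

$$
R_1(0)=\tfrac12\beta(\tanh\beta-\beta\,{\rm sech}^2\beta)\approx1.285 .
$$

Therefore

$$
K^*=t+O(1/t),\qquad \sigma=\frac{R_1(0)}{t}\,[1+O(t^{-2})]. \tag{22}
$$

## VI. Instability Field

Call the lattice stable if $D>0$ for every mode in the London range other than a uniform translation. Define

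$$
P(K)=\sqrt\beta\,\epsilon|K|+\beta L\epsilon^2K^2,\qquad
\mu^*=\min_{K:\,W_X(K)>0}\frac{P(K)}{W_X(K)} .
$$

The main result is as follows. *For each $\theta\ne\theta_c$ there are constants $\Delta_0$ and $C$ such that, whenever $\Delta\le\Delta_0$:*

*(a) if $\theta<\theta_c$, the equilibrium lattice is stable;*

*(b) if $\theta>\theta_c$, it is stable for $\mu<(1-C\delta)\mu^*$ and unstable for $\mu>(1+C\delta)\mu^*$.*

By Eq. (16) we need only consider $|K|\le K_0$, with $\mathbf q$ in the first zone. There $\tilde{\mathbf q}-\mathbf q=O(\epsilon^2(q+|K|))$, and $\mu q|K|\le\delta(q^2+\mu K^2)$. Writing $W=W_Xu_X^2+W_Yu_Y^2$, Eqs. (10) and (14) combine to give

$$
D=f(\mathbf q,K)+I_0(\mathbf q)+\beta L\epsilon^2K^2-\mu W+O\big(\delta[q^2+(\epsilon+\mu+L\epsilon^2)K^2]\big). \tag{23}
$$

### A. Stability

Suppose first that $q^2\ge\delta$. Equation (9) gives $f\ge(1-C\delta)u_L^2$. By Eq. (12), $D\ge\tfrac12c_1q^2-C\Delta>0$.

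Now let $q^2<\delta$. Since $c(q^2+K^2)\le k^2\le C$ and $\mu\le\delta^2$, the first term of Eq. (9) is at least $c\,(q^2/\delta+K^2)u_L^2$.

For the second term put $\rho=\min\{\epsilon^2/(m^2+\tilde k^2),\,\delta\}$. The inequality $(x+x')^2\ge(1-\delta)x^2-x'^2/\delta$ gives

$$
\rho\,(Ku_T+tq_Yu_L)^2\ge(1-\delta)\rho K^2-(\delta K^2+t^2q^2)u_L^2 .
$$

The first term of Eq. (9) absorbs the negative multiples of $u_L^2$, both here and in Eq. (11). We obtain

$$
D\ge(1-C\delta)\left[\tfrac14\beta q^2+\rho K^2+\beta L\epsilon^2K^2\right]+cK^2u_L^2-\mu W-C\delta(\epsilon+\mu)K^2. \tag{24}
$$

If $K=0$ and $\mathbf q\neq0$, this is positive. If $\rho=\delta$, it is again positive, because $|W|\le CK^2$ and $\mu\le\delta^2$.

In the remaining case $m^2+\tilde k^2=q^2+O(\epsilon^2)$ exceeds $\epsilon^2/\delta$. Hence $\rho\ge(1-C\delta)\epsilon^2/q^2$. We now use

$$
\tfrac14\beta q^2+\frac{\epsilon^2K^2}{q^2}\ge\sqrt\beta\,\epsilon|K|,\qquad\text{with equality at }q^2=\frac{2\epsilon|K|}{\sqrt\beta}. \tag{25}
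$$

Since $\epsilon K^2\le CP$, the result is

$$
D\ge(1-C\delta)P(K)-\mu W-C\delta\mu K^2 .
$$

For $\theta<\theta_c$, Sec. V gives $W\le-cK^2$ on $|K|\le K_0$. This proves (a).

For $\theta>\theta_c$, evaluating $P/W_X$ at one fixed $K$ shows that $\mu^*\le C(\epsilon+L\epsilon^2)$. Hence $\mu^*K^2\le CP(K)$ for $|K|\le K_0$. Since $W_Y\le0$, we also have $\mu^*W\le P$. For $\mu\le\mu^*$ it follows that $D\ge(1-C\delta-\mu/\mu^*)P$. This proves the first half of (b).

### B. Instability

Let $K>0$ minimize $P/W_X$. The minimum exists with $K\le K_0$, since $W_X<0$ beyond $K_0$ and $|P/W_X|\to\infty$ as $K\to0$. At this point $W_X=P/\mu^*\ge cK^2$.

Choose $\mathbf u=\hat{\mathbf X}$ and $\mathbf q=q\hat{\mathbf Y}$, with $q$ as in Eq. (25). Then $u_L=0$ and $f\le\epsilon^2K^2/q^2$. Equations (11) and (23) give

$$
D\le\big[(1+C\delta)\mu^*-(1-C\delta)\mu\big]W_X(K).
$$

This is negative when $\mu$ exceeds $\mu^*$ by a sufficient multiple of $\delta\mu^*$, which completes the proof.

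### C. The law for $b^*$

If $\epsilon L\ll1$, then $\mu^*=\sqrt\beta\,\epsilon\,\sigma^{-1}[1+O(\epsilon L)]$. Substituting $\mu^{-1}=4\pi\beta\lambda^2B\cos\theta/\Phi_0$ gives Eq. (1), with $H_{c_2}=\Phi_0/2\pi\xi^2$.

At this field $\eta^2$ is of order $\gamma/\kappa^2$. The relative error in Eq. (1) is therefore

$$
O\big(\gamma^{-1/2}+(\gamma/\kappa^2)^{1/4}+\gamma^{-1}\ln\kappa\big).
$$

The core size cancels from $B^*$, and so does the numerical factor in the exponent of the cutoff.

The table below was obtained by summing the first rows of Eq. (17) by hand and estimating the $j^{-3}$ tail. It is not used in the proofs. Its last line is Eq. (22), where $\theta\to90^\circ$ is taken after $\gamma\to\infty$.

| $\theta$ | $K^*$ | $\sigma$ | $B^*\lambda^2/(\gamma\Phi_0)$ |
|---|---|---|---|
| $45^\circ$ | 0.73 | 0.23 | 0.0057 |
| $60^\circ$ | 1.5 | 0.45 | 0.016 |
| $67.5^\circ$ | 2.2 | 0.43 | 0.020 |
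| $\to90^\circ$ | $\tan\theta$ | $1.285\cot\theta$ | 0.0228 |

For $\gamma=60$, $\kappa=50$ and $\theta=67.5^\circ$, the leading term is $b^*\approx3\times10^{-3}$. This is above the typical order $10^{-4}$ quoted in Ref. [9]. We have not evaluated the constant in the error term, nor compared point by point with the numerical curves of that paper.

## VII. The Staircase Wave

Equation (24) also identifies the critical mode. Let $\Delta$ and $\epsilon L$ tend to zero with $\mu/\mu^*\to1$, and consider any mode with $D\le0$.

Since $W\le CK^2$, the wavenumber $K$ stays away from zero. Each inequality in Sec. VI A must then become an equality in the limit. It follows that:

- $|K|$ approaches a maximizer $K^*$ of $W_X/K$;
- $\mathbf u\to\pm\hat{\mathbf X}$, because $W_Y<0$;
- $u_L^2=O(\epsilon)$, so $\mathbf q$ turns toward the $Y$ axis;
- $q$ approaches the value in Eq. (25).

In ordinary units and in the crystal frame, the critical wavevector is thus

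$$
k_X^*/k_Y^*\to0,\qquad |k_Y^*|\simeq\frac1\lambda\sqrt{\frac{2W_X(K^*)}{\beta}},\qquad |k_Z^*|\simeq\frac{2\pi K^*}{a}. \tag{26}
$$

At large tilt $|k_Y^*|\to0.97/\lambda$. The period along $c$ then tends to $a\cot\theta$, the height over which a line advances by one lattice spacing.

This explains why the instability needs a finite wavevector along the lines. The least cost of shear plus tilt, Eq. (25), is linear in $K$, whereas the magnetic gain is quadratic at small $K$. The gain can win only at finite $K$.

It also accounts for the complicated appearance of $\mathbf k^*$ in Ref. [9]. In the vortex frame $(x,y,z)$ used there, the line spacing along $x$ is $l_1=a\cos\theta$, and Eq. (26) gives $k_xl_1/2\pi=-K^*\sin\theta\cos\theta$. At large tilt, folding by a shortest reciprocal vector gives $k_xl_1/2\pi\approx\cos^2\theta$, with $k_y$ close to the zone edge. So $k_x$ grows as $\theta$ decreases, which is the trend reported in Ref. [9].

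Finally, the mode produces a first-order change in the vortex density at the wavevectors $(1,\,\pm1/\sqrt3+q_Y,\,K^*-t)$, in units of $G$. This modulation is constant along lines of slope $dX/dZ=t-K^*$. The slope is about $0.2$ at $\theta=60^\circ$, and it tends to zero at large tilt by Eq. (22).

The soft mode therefore superposes on the tilted lattice a second family of columns, nearly parallel to $\mathbf c$. These columns are the source of the magnetic energy gain, and they have the orientation of the pancake stacks in a crossing lattice.

## VIII. Conclusion

We have determined the linear stability boundary of the dense tilted flux line lattice at large anisotropy. There is a critical angle $\theta_c\approx34.1^\circ$, independent of the material. Beyond it the instability field is proportional to $\Phi_0\lambda_c/\lambda_{ab}^3$, with the coefficient given by Eq. (1) and the critical mode by Eq. (26). The lattice is stable against every mode in the London range above this field and unstable below it, up to the stated relative error.

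The analysis requires $\mu\ll1$. It does not cover the dilute chain state, or the minimum anisotropy $\gamma\approx12$ found in Ref. [9]. Linear stability also does not exclude a first-order transition to crossing lattices [5]. Whether the staircase wave grows continuously into such a state, as its analogue does for an isolated chain [12], remains open.

## References

[1] P. L. Gammel et al., Phys. Rev. Lett. **68**, 3343 (1992).

[2] C. A. Bolle et al., Phys. Rev. Lett. **66**, 112 (1991).

[3] L. L. Daemen, L. J. Campbell and V. G. Kogan, Phys. Rev. B **46**, 3631 (1992).

[4] D. A. Huse, Phys. Rev. B **46**, 8621 (1992).

[5] A. E. Koshelev, Phys. Rev. Lett. **83**, 187 (1999).

[6] A. Sudbø and E. H. Brandt, Phys. Rev. Lett. **68**, 1758 (1992).

[7] E. Sardella and M. A. Moore, Phys. Rev. B **48**, 9664 (1993).

[8] A. K. Nguyen and A. Sudbø, Phys. Rev. B **53**, 843 (1996).

[9] A. M. Thompson and M. A. Moore, Phys. Rev. B **55**, 3856 (1997); cond-mat/9601154.

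[10] M. Benkraouda and J. R. Clem, Phys. Rev. B **53**, 438 (1996).

[11] S. J. Bending and M. J. W. Dodgson, J. Phys.: Condens. Matter **17**, R955 (2005).

[12] A. E. Koshelev, Phys. Rev. B **71**, 174507 (2005).

[13] H. L. Montgomery, Glasgow Math. J. **30**, 75 (1988).

[14] V. K. Tkachenko, Sov. Phys. JETP **23**, 1049 (1966).

[15] G. Blatter, V. B. Geshkenbein and A. I. Larkin, Phys. Rev. Lett. **68**, 875 (1992).

[16] T. R. Goldin and B. Horovitz, Phys. Rev. B **58**, 9524 (1998).

[17] L. J. Campbell, M. M. Doria and V. G. Kogan, Phys. Rev. B **38**, 2439 (1988).
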